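\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\su}{\mathsf u}
\newcommand{\se}{\mathsf e}
\newcommand{\T}{\mathbb T}
\newcommand{\ul}{\underline}

\title{Shock formation for fluids on decelerated spacetimes:\\ large data, exact lifespans and stability without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relativistic Euler equations with $p=K\rho$ on flat toroidal spacetimes with decelerated expansion. For $0<K<\frac13$ and $a(t)=t^\alpha$ with $\alpha\le\frac{2}{3(1-K)}$, Ofner and Oliynyk constructed a sequence of small plane-symmetric data that form shocks. We prove that in this range \emph{every} inhomogeneous plane-symmetric solution forms a shock, whatever its size. More generally, for all $0<K<1$ and a large class of scale factors, we find the exact condition under which this holds. For small data we compute the leading term of the lifespan, including its constant. Finally, we remove the symmetry: open sets of arbitrarily small data on $\T^3$, with vorticity allowed, form shocks.
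\end{abstract}

\section{Introduction}

The expansion of spacetime can damp the sound waves in a fluid, while the nonlinearity steepens them. We study this competition for the \emph{relativistic Euler equations}
\begin{equation}\label{euler}
\nabla_\mu T^{\mu\nu}=0,\qquad T^{\mu\nu}=(\rho+p)u^\mu u^\nu+pg^{\mu\nu},\qquad g(u,u)=-1,
\end{equation}
with $p=K\rho$, $\rho>0$ and $0<K<1$, on the prescribed spacetime
\[
\big([t_0,\infty)\times\T^3,\ g=-dt^2+a(t)^2\delta_{ij}dx^idx^j\big),\qquad \T=\mathbb R/\mathbb Z .
\]
Throughout, the scale factor is smooth and satisfies
\begin{equation}\label{scale}
a>0,\qquad \dot a\ge0,\qquad \ddot a\le0,\qquad \int_{t_0}^\infty\frac{\dot a^2}{a}\,dt<\infty .
\end{equation}
This covers all power laws $a=t^\alpha$ with $0\le\alpha<1$.

For power laws and $K<\frac13$, Fajman, Ofner, Oliynyk and Wyatt \cite{FOOW} proved that the homogeneous fluid at rest, called the \emph{orthogonal} solution, is stable if $\alpha>\alpha_{\rm crit}=\frac{2}{3(1-K)}$. They found numerical evidence of shocks otherwise \cite{FOOWnum}. Ofner and Oliynyk \cite[Theorem 1]{OO} then constructed, for $0<\alpha\le\alpha_{\rm crit}$, a sequence of plane-symmetric data that form shocks, and bounded their lifespans from both sides. These data are chosen to be strongly compressive, and at $\alpha=\alpha_{\rm crit}$ they are only shown to tend to zero in $H^2$.

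That result leaves three questions. Which data form shocks? When exactly do they do so? Do the shocks survive when the symmetry is broken? These are the subjects of Theorems \ref{thm:all}, \ref{thm:life} and \ref{thm:3d}, respectively.

\subsection{Prior and related results}

\paragraph{Expanding spacetimes.} Speck \cite{Speck} proved shock formation for radiation, $K=\frac13$, when $1/a$ is not integrable. For $\frac13<K<1$ and exponential expansion, \emph{tilted} homogeneous solutions, those with non-zero velocity, are stable \cite{Oliynyk,MO}.

\paragraph{One space dimension.} The use of Riccati equations for $2\times2$ systems goes back to Lax \cite{Lax}. For the $p$-system on the line with time-dependent damping, Sugiyama \cite{Sugiyama} found the order of the lifespan for sufficiently compressive small data, including the critical case. Our Riccati variable is a modification of the one in \cite{OO}, and the correction term in Lemma \ref{lem:linear} is of the kind used in \cite{Sugiyama,Sugiyama2}. The new ingredient is a two-sided estimate for the total variation, valid for large data.

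\paragraph{Shocks without symmetry.} Shock formation for quasilinear wave equations and irrotational fluids is due to Alinhac \cite{Alinhac99} and Christodoulou \cite{Chr}; see \cite{SHLW} for nearly plane-symmetric waves. For the non-relativistic Euler equations with vorticity, see \cite{LS,BSV,SV}. For the relativistic equations with vorticity, shock formation is among the conjectures discussed by Abbrescia and Speck \cite{AS}, and we know of no earlier proof. We combine two existing ideas. The first is Alinhac's good unknown \cite{Alinhac89}. The second is Christodoulou's strategy of letting the top-order energy blow up at a rate independent of the order, and then descending to bounded lower-order norms.

\subsection{Main results}

All data are smooth. We set $c=\sqrt K$ and $b=1-3K$, and use the unknown
\[
U=(\ell,\su^1,\su^2,\su^3),\qquad \ell=\frac{c}{1+K}\log\big(a^{3(1+K)}\rho\big),\qquad \su^i=au^i .
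\]
A solution \emph{forms a shock} if its lifespan $T$ is finite and, on $[t_0,T)$, $U$ is bounded while $\partial U$ is not. It is \emph{plane-symmetric} if $\su^2=\su^3=0$ and $U$ depends only on $t$ and $x=x^1$. In that case we write $\su^1=\sinh\theta$. The Riemann invariants and the conserved circulation are then
\[
R_\pm=\ell\pm\theta,\qquad \Pi=a^b\int_\T e^{c\ell}\sinh\theta\,dx .
\]

\begin{theorem}\label{thm:all}
Let $\sigma=\frac32(1-K)$ if $K\le\frac13$, and $\sigma=\frac{5K-1}{1-K}$ if $K>\frac13$.
\begin{enumerate}[label=(\roman*)]
\item If $\int_{t_0}^\infty a^{-\sigma}dt=\infty$, then every inhomogeneous plane-symmetric solution forms a shock.
\item If $\int_{t_0}^\infty a^{-\sigma}dt<\infty$, take any homogeneous plane-symmetric solution, tilted if $K>\frac13$. Then all plane-symmetric data sufficiently $C^1$-close to its data launch global solutions.
\item If $K>\frac13$, then every inhomogeneous plane-symmetric solution with $\Pi=0$ forms a shock.
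\end{enumerate}
\end{theorem}

To state the lifespan result, we denote initial values by a ring and put
\[
\Sigma(t)=\int_{t_0}^ta^{-\frac32(1-K)}dt',\qquad \delta=\max_{\pm}\max_x\big(\mp\partial_x\mathring R_\pm\big).
\]
Thus $\delta$ is the initial compression. The linearization at the orthogonal solution is
\begin{equation}\label{lin}
\Big(\partial_t\pm\frac ca\partial_x\Big)r_\pm=\mp\frac{b\dot a}{2a}(r_+-r_-).
\end{equation}

\begin{theorem}\label{thm:life}
Suppose that $\Sigma(\infty)=\infty$. Consider inhomogeneous plane-symmetric data, with $\Pi=0$ if $K>\frac13$.
\begin{enumerate}[label=(\roman*)]
\item There are $\epsilon_0,C>0$ such that all such data with $\|\mathring\theta\|_{L^\infty}+\delta\le\epsilon_0$ satisfy $C^{-1}\le\delta\,\Sigma(T)\le C$.
\item Let $r_\pm$ solve \eqref{lin}, with data $\mathring r_\pm$ not both constant. Then the limits
\[
m_\pm=\lim_{t\to\infty}a^{b/2}\max_x(\mp\partial_xr_\pm)
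\]
exist, and $m=\max(m_+,m_-)>0$. If $\epsilon^{-1}\mathring R^\epsilon_\pm\to\mathring r_\pm$ in $C^\infty$ as $\epsilon\searrow0$, the corresponding lifespans satisfy
\begin{equation}\label{exact}
\lim_{\epsilon\to0}\epsilon\,\Sigma(T_\epsilon)=\frac{2}{(1-K)m}.
\end{equation}
\item The condition $m_+\ne m_-$ is open and dense among smooth $\mathring r_\pm$. If it holds and $\epsilon$ is small, then one of $\partial_xR^\epsilon_\pm$ stays bounded up to $T_\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}[Power laws]
For $a=t^\alpha$, Theorem \ref{thm:all}(i) applies exactly when $\alpha\le\alpha_{\rm crit}$ if $K\le\frac13$, and exactly when $\alpha\le\frac{1-K}{5K-1}$ if $K>\frac13$. With $\nu=1-\frac32\alpha(1-K)$, formula \eqref{exact} reads
\[
T_\epsilon\sim\Big(\frac{2\nu}{(1-K)m\epsilon}\Big)^{1/\nu}\quad(\alpha<\alpha_{\rm crit}),\qquad
\log T_\epsilon\sim\frac{2}{(1-K)m\epsilon}\quad(\alpha=\alpha_{\rm crit}).
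\]
In the critical case $m$ is explicit. Writing $\mathring r_\pm=l\pm\vartheta$, Lemma \ref{lem:linear} gives
\begin{equation}\label{mcrit}
m=\max_x\Big\{t_0^{1-\alpha}\big(|\partial_xl|-\partial_x\vartheta\big)+\frac{1-\alpha}{c}\Big(l-\int_\T l\Big)\Big\}.
\end{equation}
Part (i) extends the lifespan bounds of \cite[Theorem 1]{OO} from one sequence to all small data.
\end{remark}

\begin{theorem}\label{thm:3d}
Let $\ul U$ be a plane-symmetric solution of any size with finite lifespan $\ul T$, such that one of $\partial_xR_\pm$ stays bounded. There is $n\in\mathbb N$ with the following property. All data on $\T^3$ that are sufficiently close in $H^n$ to those of $\ul U$ launch solutions that form a shock, and
\[
\|\partial U(t)\|_{L^\infty}\simeq(T-t)^{-1}\quad\text{as }t\nearrow T.
\]
Moreover, $T\to\ul T$ as the $H^n$-distance tends to zero. No symmetry or irrotationality is assumed.
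\end{theorem}

\begin{cor}
If $\Sigma(\infty)=\infty$, then every $C^\infty(\T^3)$-neighborhood of the orthogonal data $U=0$ contains a non-empty open set of data that form shocks. In particular, this holds for $a=t^\alpha$ with $\alpha\le\alpha_{\rm crit}$.
\end{cor}

\begin{remark}[Limitations]
Theorem \ref{thm:all}(i) is false without symmetry. Indeed, let $(\ell,\theta)(t)$ be a homogeneous solution and let $\chi:\T\to\mathbb R$ be smooth. Then $\ell$ and $\su=\sinh\theta\,(0,\cos\chi(x^1),\sin\chi(x^1))$ solve \eqref{sys3} below for all time. We do not decide whether \emph{generic} small data on $\T^3$ form shocks. In Theorem \ref{thm:3d}, $n$ and the size of the neighborhood depend on $\ul U$, and simultaneous blowup of both $\partial_xR_\pm$ is not covered.
\end{remark}

\subsection{Overview of this article}
\begin{itemize}
\item Sections \ref{sec:not} and \ref{sec:eq} fix the notation and the equations. They also attach a homogeneous solution to every plane-symmetric one.
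\item Section \ref{sec:ric} derives a Riccati equation whose errors are controlled by the total variation $\omega$ of the solution.
\item Section \ref{sec:est} estimates $\omega$ from above and below. By periodicity, some characteristic always carries compression of order $\omega$. At late times this dominates all remaining errors.
\item Sections \ref{sec:p1} and \ref{sec:p2} deduce Theorems \ref{thm:all} and \ref{thm:life}, using the ODE lemma in the appendix.
\item Section \ref{sec:p3} proves Theorem \ref{thm:3d} by an energy estimate in characteristic coordinates.
\end{itemize}

\section{Notation and definitions}\label{sec:not}

We work in conformal time $\eta=x^0$, defined by $d\eta=dt/a$. The times $t_0$ and $T$ correspond to $\eta_0$ and $\eta_*$. A prime denotes $d/d\eta$, taken along a characteristic where appropriate. Since $a$ is concave in $t$, we have $\eta\to\infty$ as $t\to\infty$. We set
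\[
\cH=\frac{a'}{a}=\dot a,\qquad \varrho=\cH^2+|\cH'|,\qquad \kappa=\frac{b}{1-K}.
\]
By \eqref{scale}, $\cH$ is non-increasing and square integrable in $\eta$. Hence
\begin{equation}\label{Hprop}
\cH\searrow0,\qquad \int_{\eta_0}^\infty\varrho\,d\eta<\infty .
\end{equation}
We write $f\lesssim h$ or $f=O(h)$ if $|f|\le Ch$, and $f\simeq h$ if $f\lesssim h\lesssim f$. For plane-symmetric solutions we put
\[
q_\pm=\pm\partial_xR_\pm,\qquad \omega(\eta)=\int_\T\big(|q_+|+|q_-|\big)dx,\qquad \omega_0=\omega(\eta_0).
\]
Since $q_\pm$ have mean zero,
\begin{equation}\label{compress}
\min_{\pm,x}q_\pm\le-\tfrac14\omega,\qquad\text{and in particular}\qquad\omega_0\le4\delta .
\end{equation}

\section{The relativistic Euler equations}\label{sec:eq}

\subsection{The equations of motion}

Let $\su^0=(1+|\su|^2)^{1/2}$ and $v^i=\su^i/\su^0$. Let $h^{\mu\nu}=\mathsf m^{\mu\nu}+\su^\mu\su^\nu$, where $\mathsf m$ is the Minkowski metric. The components of \eqref{euler} along and orthogonal to $u$ are
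\[
\su^\mu\partial_\mu\ell+c\,\partial_\mu\su^\mu=0,\qquad \su^\mu\partial_\mu\su^j+c\,h^{j\mu}\partial_\mu\ell=-b\cH\su^0\su^j .
\]
Multiplying the second equation by $\delta_{ij}-v_iv_j$, we obtain
\begin{equation}\label{sys3}
\begin{aligned}
\su^\mu\partial_\mu\ell+c(v_i\partial_0\su^i+\partial_i\su^i)&=0,\\
(\delta_{ij}-v_iv_j)\su^\mu\partial_\mu\su^j+c(v_i\partial_0\ell+\partial_i\ell)&=-b\cH v_i .
\end{aligned}
\end{equation}
This is a system $\sA^\mu(U)\partial_\mu U=F(\eta,U)$ whose matrices are symmetric and smooth on $\mathbb R^4$. Since $K|v|^2<1$, the matrix $\sA^0$ is positive definite.

The determinant of $\sA^\mu\xi_\mu$ is a positive multiple of
\[
(\su^\mu\xi_\mu)^2\big[(\su^\mu\xi_\mu)^2-Kh^{\mu\nu}\xi_\mu\xi_\nu\big].
\]
Let $(\xi_1,\xi_2,\xi_3)\ne0$. The bracket is a quadratic in $\xi_0$ with positive leading coefficient, and it is negative where $\su^\mu\xi_\mu=0$. Therefore \emph{the largest eigenvalue of $\sA^i\xi_i$ relative to $\sA^0$ is simple}.

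We use the standard theory of symmetric hyperbolic systems \cite{Kato,Majda} in the following form.

\begin{prop}\label{prop:lwp}
Smooth data launch a unique smooth solution on a maximal interval $[\eta_0,\eta_*)$. If $\eta_*<\infty$, then $\|U(\eta)\|_{C^1}$ is unbounded. For $\eta_1<\eta_*$ and $j\ge1$, the solution map is defined and continuous from an $H^{j+3}$-neighborhood of the data to $C^j([\eta_0,\eta_1]\times\T^3)$.
\end{prop}

\subsection{Riemann invariants}

In plane symmetry we have $v=\tanh\theta$, and \eqref{sys3} becomes
\begin{equation}\label{sys1}
\ell_\eta+v\ell_x+c(v\theta_\eta+\theta_x)=0,\qquad \theta_\eta+v\theta_x+c(v\ell_\eta+\ell_x)=-b\cH v .
\end{equation}
Taking the sum and the difference gives, as in \cite{OO},
\begin{equation}\label{riem}
D_\pm R_\pm=\mp\frac{b\cH v}{1\pm cv}=\mp\kappa\cH(\lambda_\pm\mp c),\qquad
D_\pm=\partial_\eta+\lambda_\pm\partial_x,\qquad \lambda_\pm=\frac{v\pm c}{1\pm cv}.
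\end{equation}
The sources are bounded, so $U$ is bounded on bounded time intervals. By Proposition \ref{prop:lwp}, a plane-symmetric solution with finite lifespan therefore forms a shock.

The reflection $(x,\theta)\mapsto(-x,-\theta)$ exchanges the two families, including $q_+$ and $q_-$. We will define quantities for the $+$ family and obtain those for the $-$ family by reflection.

\subsection{The associated homogeneous solution}

Equations \eqref{sys1} are equivalent to the conservation laws
\[
\partial_\eta(e^{\ell/c}\cosh\theta)+\partial_x(e^{\ell/c}\sinh\theta)=0,\qquad
\partial_\eta(a^be^{c\ell}\sinh\theta)+\partial_x(a^be^{c\ell}\cosh\theta)=0 .
\]
Hence $\Pi$ and $\mathcal M=\int_\T e^{\ell/c}\cosh\theta\,dx$ are constant. The function $G(\theta)=\sinh\theta/\cosh^K\theta$ is an odd increasing bijection of $\mathbb R$. We define $\bar\theta(\eta)$ and $w(\eta)$ by
\[
G(\bar\theta)=a^{-b}\,\Pi\mathcal M^{-K},\qquad w=\cosh^{-2}\bar\theta .
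\]
Thus $\bar\theta$ belongs to the homogeneous solution with the same conserved quantities.

\begin{lem}\label{lem:hom}
Let $f(\theta)=-bv/(1-Kv^2)$. Then $\bar\theta'=\cH f(\bar\theta)$ and $|\theta-\bar\theta|\le C(K)\omega$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item if $b\ge0$, then $|\bar\theta|\lesssim|\bar\theta(\eta_0)|a^{-b}$;
\item if $\Pi=0$, then $\bar\theta=0$;
\item if $b<0$ and $\Pi\ne0$, then $w\simeq a^{2\kappa}$.
\end{enumerate}
The constants are uniform for $\bar\theta(\eta_0)$ in compact subsets of $\mathbb R$ in (a), and of $\mathbb R\setminus\{0\}$ in (c).
\end{lem}

\begin{proof}
We have $dG/d\theta=(1-Kv^2)\cosh^{1-K}\theta\ge1-K$ and $d\log|G|/d\theta=(1-Kv^2)/v$. This gives the ODE and (a), while (b) is clear. In case (c), $|\bar\theta|$ is non-decreasing, so $\cosh^{1-K}\bar\theta\simeq|G(\bar\theta)|\simeq a^{-b}$.

Now fix $\eta$ and put $z=e^{\ell/c}\cosh\theta$. The oscillation of $\log z$ is $O(\omega)$, so $z=\mathcal Me^{O(\omega)}$. By the mean value theorem, there is a value $\theta_1$ of $\theta(\eta,\cdot)$ with
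\[
a^{-b}\Pi=\int_\T z^KG(\theta)\,dx=G(\theta_1)\mathcal M^Ke^{O(\omega)} .
\]
Thus $G(\bar\theta)=G(\theta_1)e^{O(\omega)}$. Since $|d\log|G|/d\theta|\ge1-K$, we get $\bar\theta-\theta_1=O(\omega)$. Finally, $|\theta-\theta_1|\le\omega$.
\end{proof}

\section{Derivation of a Riccati-type equation}\label{sec:ric}

Let $\Phi(\eta,s)$ be the $+$ characteristic that starts at $x=s$, and let $J=\partial_s\Phi$. Then $J>0$ and $\int_\T J\,ds=1$. We set
\[
\gamma=\frac12\frac{d\lambda_+}{d\theta}=\frac{(1-K)(1-v^2)}{2(1+cv)^2},\qquad
\Theta=\frac{2\gamma}{\lambda_+-\lambda_-}=\frac{(1-K)(1-cv)}{2c(1+cv)},
\]
both regarded as functions of $\theta$. By \eqref{riem}, $(R_+\circ\Phi)'=-\kappa\cH(\Phi'-c)$. Differentiating this equation and $\Phi'=\lambda_+$ in $s$ yields
\begin{equation}\label{J}
(Jq_+)'=-\kappa\cH J',\qquad J'=\gamma(q_++q_-)J .
\end{equation}
To eliminate $q_-$, we define
\[
\phi=\int_{\bar\theta}^{\theta}\Theta,\qquad \mu=e^{-\phi}J,\qquad Q=Jq_++\kappa\cH(J-\mu),\qquad \hat\gamma=e^{-\phi}\gamma .
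\]

\begin{lem}\label{lem:ric}
Along the $+$ characteristics,
\begin{equation}\label{muQ}
\mu'=\hat\gamma Q+E_1\mu,\qquad Q'=-\kappa\cH\hat\gamma Q+E_0\mu,
\end{equation}
where
\[
E_1=-\cH\big[(\Theta f)(\theta)-(\Theta f)(\bar\theta)\big]-\kappa\cH\gamma(1-e^{-\phi}),\qquad
E_0=-\kappa\cH E_1+\kappa\cH'(e^\phi-1).
\]
Consequently, for any positive weight $\Gamma(\eta)$, the function $\zeta=Q/(\Gamma\mu)$ satisfies
\begin{equation}\label{ric}
\zeta'=-A_2\zeta^2+A_1\zeta+A_0,
\end{equation}
with $A_2=\hat\gamma\Gamma$, $A_1=-(\kappa\cH\hat\gamma+\Gamma'/\Gamma+E_1)$ and $A_0=E_0/\Gamma$.
\end{lem}

\begin{proof}
By \eqref{riem}, $2D_+\theta=D_+R_+-D_+R_-=2\cH f(\theta)+(\lambda_+-\lambda_-)q_-$. Together with $\bar\theta'=\cH f(\bar\theta)$, this gives
\[
\gamma q_-=\Theta\,(D_+\theta-\cH f)=D_+\phi-\cH\big[(\Theta f)(\theta)-(\Theta f)(\bar\theta)\big].
\]
Insert this into the equation for $J'$ and use $Jq_+=Q-\kappa\cH(e^\phi-1)\mu$. The result is the equation for $\mu'$. The first identity in \eqref{J} gives $Q'=-\kappa\cH\mu'+\kappa\cH'(J-\mu)$, which is the equation for $Q'$. The quotient rule then yields \eqref{ric}.
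\end{proof}

\section{Preliminary estimates}\label{sec:est}

Here and in Sections \ref{sec:p1} and \ref{sec:p2}, constants depend on $K$, on $a$, and on an upper bound for $\omega_0+|\bar\theta(\eta_0)|$. All estimates hold on $[\eta_0,\eta_*)$.

\subsection{A uniform bound for the total variation}

\begin{lem}\label{lem:tv}
We have $|\omega'|\lesssim\cH\omega$ almost everywhere, and $\omega\le\omega_0+4|\kappa|\cH(\eta_0)$.
\end{lem}

\begin{proof}
We have $\int|q_+|\,dx=\int|Jq_+|\,ds$. The first claim follows from \eqref{J}, since $\gamma$ is bounded. Next, \eqref{J} gives $(Jq_++\kappa\cH J)'=\kappa\cH'J$. Using $\int J\,ds=1$ and $\cH'\le0$, we find
\[
\int_\T|Jq_++\kappa\cH J|\,ds\le\int_\T|\mathring q_+|\,dx+|\kappa|\cH(\eta_0)+|\kappa|\big(\cH(\eta_0)-\cH\big).
\]
Hence $\int|q_+|\,dx\le\int|\mathring q_+|\,dx+2|\kappa|\cH(\eta_0)$. The same holds for $q_-$.
\end{proof}

\subsection{Estimates on the Riccati coefficients}

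We only use the weights $\Gamma=a^{-b/2}$ and $\Gamma=1$. Define
\[
\beta(\eta)=\max_{\pm,x}\big(|\kappa\cH\hat\gamma+\Gamma'/\Gamma|+|E_1|\big),\qquad\text{so that}\qquad|A_1|\le\beta .
\]

\begin{lem}\label{lem:coef}
We have
\begin{gather*}
|\phi|\lesssim\omega,\qquad \hat\gamma\simeq w,\qquad \big|\hat\gamma-\tfrac{1-K}2\big|\lesssim|\bar\theta|+\omega,\qquad |E_1|\lesssim|\kappa|\cH w\omega,\qquad |E_0|\lesssim\varrho\,\omega,\\
\beta\lesssim|\kappa|\cH(|\bar\theta|+\omega)\quad\text{if }\Gamma=a^{-b/2},\qquad\qquad \beta\lesssim\cH w\quad\text{if }\Gamma=1 .
\end{gather*}
\end{lem}

\begin{proof}
By Lemmas \ref{lem:hom} and \ref{lem:tv}, $|\theta-\bar\theta|\lesssim\omega\lesssim1$. Hence $1-v^2\simeq w$ and $|\tanh\theta-\tanh\bar\theta|\lesssim w\omega$. The functions $\Theta$, $\gamma/(1-v^2)$ and $v/(1-Kv^2)$ are smooth in $v\in[-1,1]$, and the first two are positive. This gives the first line. The second line follows because $\kappa\frac{1-K}2=\frac b2$.
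\end{proof}

In particular,
\begin{equation}\label{zq}
\Gamma\zeta=e^\phi q_++O(\cH\omega).
\end{equation}
So on bounded time intervals, $\zeta$ is bounded if and only if $q_+$ is. By \eqref{Hprop} and \eqref{compress}, there are a time $\eta^\sharp$ and a constant $C$ such that
\begin{gather}
\min_{\pm,x}\zeta\le-C^{-1}\omega/\Gamma\quad\text{for }\eta\ge\eta^\sharp,\label{late}\\
-C\delta\le\min_{\pm,x}\zeta(\eta_0)\le-C^{-1}\delta+C\omega_0 .\label{early}
\end{gather}

\subsection{The sharp rate}

\begin{lem}\label{lem:rate}
\begin{enumerate}[label=(\alph*)]
\item We have $\omega_0\Gamma\exp\big(-\int_{\eta_0}^\eta\beta\big)\lesssim\omega\lesssim\omega_0\Gamma\exp\big(\int_{\eta_0}^\eta\beta\big)$.
\item If $\kappa\ge0$ or $\Pi=0$, there is $\varsigma>0$ such that $\omega\lesssim\omega_0a^{-\varsigma\kappa}$ when $\kappa\ge0$, and $\omega\gtrsim\omega_0a^{\varsigma|\kappa|}$ when $\kappa<0$.
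\end{enumerate}
\end{lem}

\begin{proof}
Let $V=\sum_\pm\int_\T|Q_\pm|\,ds$. Since $|Q-Jq_+|\lesssim\cH\omega J$, we have $|V-\omega|\lesssim\cH\omega$. After increasing $\eta^\sharp$, we thus have $V\simeq\omega$ for $\eta\ge\eta^\sharp$. For $\eta\le\eta^\sharp$, Lemma \ref{lem:tv} gives $\omega\simeq\omega_0$.

For almost every $\eta\ge\eta^\sharp$, equation \eqref{muQ} and the bound $\int\mu\,ds\lesssim1$ give
\[
V'=-\kappa\cH\sum_\pm\int_\T\hat\gamma_\pm|Q_\pm|\,ds+O(\varrho V).
\]
Hence $|(V/\Gamma)'|\le(\beta+C\varrho)V/\Gamma$, and (a) follows from \eqref{Hprop}. In case (b), $\bar\theta$ is bounded by Lemma \ref{lem:hom}, so $\hat\gamma\ge\varsigma$ for some $\varsigma>0$. We integrate the same identity, using $\cH=(\log a)'$.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:p1}

\textbf{Part (iii) for unbounded $a$.} If $K>\frac13$, $\Pi=0$ and $\omega_0>0$, then $\omega\gtrsim\omega_0a^{\varsigma|\kappa|}$ by Lemma \ref{lem:rate}(b). For a global solution this contradicts Lemma \ref{lem:tv}. This settles (iii), and also (i) in this case. If $a$ is bounded, (iii) is contained in (i).

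\textbf{Choice of the weight.} In all remaining cases we have $\int\beta\,d\eta\lesssim1$ for a suitable $\Gamma$. To see this, recall that $\cH\,d\eta=da/a$.
\begin{itemize}
\item If $K\le\frac13$, take $\Gamma=a^{-b/2}$. Then $w\simeq1$. Lemmas \ref{lem:hom}, \ref{lem:coef} and \ref{lem:rate}(b) give $\beta\lesssim\kappa\cH(a^{-b}+a^{-\varsigma\kappa})$, which is integrable.
\item If $K>\frac13$, and either $\Pi\ne0$ or $a$ is bounded, take $\Gamma=1$. Then $w\simeq a^{2\kappa}$, and $\beta\lesssim\cH a^{2\kappa}$ is integrable.
\end{itemize}
In both cases $w\Gamma\simeq a^{1-\sigma}$. Lemmas \ref{lem:coef} and \ref{lem:rate}(a) now give
\begin{equation}\label{summary}
\omega\simeq\omega_0\Gamma,\qquad \int|A_1|\,d\eta\lesssim1,\qquad |A_0|\lesssim\omega_0\varrho,\qquad A_2\,d\eta\simeq a^{-\sigma}dt .
\end{equation}

\textbf{Part (i).} Suppose that the solution is global and $\omega_0>0$. By \eqref{late} and \eqref{summary}, for every $\eta_1\ge\eta^\sharp$ there is a characteristic with $\zeta(\eta_1)\le-C^{-1}\omega_0$, where $C$ does not depend on $\eta_1$. On the other hand,
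\[
\int_{\eta_1}^\infty|A_0|\,d\eta\lesssim\omega_0\int_{\eta_1}^\infty\varrho\,d\eta\longrightarrow0\qquad\text{as }\eta_1\to\infty .
\]
For large $\eta_1$, Lemma \ref{lem:ode}(i) therefore gives $\int_{\eta_1}^\infty A_2\,d\eta<\infty$. This contradicts $\int a^{-\sigma}dt=\infty$.

\textbf{Part (ii).} The constants in \eqref{summary} are uniform in a $C^1$-neighborhood of the given homogeneous data. By \eqref{compress}, \eqref{early} and \eqref{summary}, every characteristic satisfies $\zeta(\eta_0)\ge-C\delta$, $\int|A_0|\lesssim\delta$ and $\int A_2\lesssim1$. For small $\delta$, Lemma \ref{lem:ode}(ii) bounds $\zeta$ uniformly for both families. By \eqref{zq} and Proposition \ref{prop:lwp}, the solution is global.\qed

\section{Proof of Theorem \ref{thm:life}}\label{sec:p2}

In this section $\Gamma=a^{-b/2}$, so that $\Sigma=\int_{\eta_0}^\eta\Gamma\,d\eta'$. We begin with the linear problem.

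\begin{lem}\label{lem:linear}
The limits $m_\pm$ exist, and $m>0$ unless both $\mathring r_\pm$ are constant. The condition $m_+\ne m_-$ is open and dense in $C^\infty$. For $a=t^{\alpha_{\rm crit}}$, formula \eqref{mcrit} holds.
\end{lem}

\begin{proof}
Let $l_0$ be $\frac12(r_++r_-)$ minus its mean, and set
\[
Y_\pm=\Gamma^{-1}\Big(\pm\partial_xr_\pm-\frac{b}{2c}\cH l_0\Big).
\]
Equation \eqref{lin} gives $(\partial_\eta\pm c\partial_x)l_0=\pm c\,\partial_xr_\mp$. It follows that
\[
(\partial_\eta\pm c\partial_x)Y_\pm=-\frac b{2c}\Big(\cH'+\frac b2\cH^2\Big)\frac{l_0}{\Gamma},\qquad Y_+-Y_-=\frac{2\,\partial_xl_0}{\Gamma}.
\]
Thus the pair $Y_\pm(\eta,\cdot\pm c(\eta-\eta_0))$ solves a linear ODE in the space of pairs of mean-zero $C^j$ functions, for any $j\ge0$. Its generator has norm $O(\varrho)$. By \eqref{Hprop}, the propagator converges as $\eta\to\infty$ to an invertible operator. Denote the limit of the pair by $(F_+,F_-)$.

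The data modulo constants can be recovered from $Y_\pm(\eta_0)$. Hence $(\mathring r_+,\mathring r_-)\mapsto(F_+,F_-)$ is an isomorphism from smooth data modulo constants onto smooth mean-zero pairs. Since $\cH l_0/\Gamma\to0$, we have $m_\pm=\max(-F_\pm)$. This proves the first three claims.

In the critical case $\Gamma^{-1}=t^{1-\alpha}$ and $\frac b2\cH=(1-\alpha)t^{\alpha-1}$, so $\cH'+\frac b2\cH^2=0$. Then $F_\pm=Y_\pm(\eta_0)$, which gives \eqref{mcrit}.
\end{proof}

\textbf{Smallness of the errors.} Fix $\Lambda\ge1$, and let $I$ be the interval of those $\eta<\eta_*$ for which $\delta\Sigma\le\Lambda$. We claim that
\begin{equation}\label{small}
\int_I\beta\,d\eta+\sup_I\big(|\bar\theta|+\omega\big)\longrightarrow0\qquad\text{as }\epsilon_0\to0,
\end{equation}
uniformly in the data.

By Lemma \ref{lem:hom}, $|\bar\theta|+\int|\kappa|\cH|\bar\theta|\,d\eta\lesssim\epsilon_0$. As long as $\int_{\eta_0}^\eta\beta\le1$, Lemma \ref{lem:rate}(a) gives $\omega\lesssim\delta\Gamma$. For any $\eta_1$,
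\[
\delta\int_I\cH\Gamma\,d\eta\le\delta\int_{\eta_0}^{\eta_1}\cH\Gamma\,d\eta+\Lambda\cH(\eta_1),
\]
so the left side tends to zero with $\epsilon_0$. So does $\sup_I\delta\Gamma$, because $|\Gamma'|\lesssim\cH\Gamma$. Lemma \ref{lem:coef} and a continuity argument now prove \eqref{small}.

For small $\epsilon_0$ we therefore have on $I$, with constants independent of $\Lambda$,
\begin{equation}\label{summary2}
\omega\simeq\omega_0\Gamma,\qquad \int_I|A_1|\,d\eta\le1,\qquad |A_0|\lesssim\omega_0\varrho,\qquad A_2\simeq\Gamma .
\end{equation}

\textbf{Part (i).} As in Section \ref{sec:p1}, there is a fixed $\eta_1\ge\eta^\sharp$ at which \eqref{late} allows us to apply Lemma \ref{lem:ode}(i). It gives $\Sigma\le\Sigma(\eta_1)+C/\omega_0\lesssim1/\omega_0$ on $I$. This bound is trivial if $\eta_1\notin I$.

If $\delta\ge C_1\omega_0$ for a large constant $C_1$, then \eqref{early} allows us to apply Lemma \ref{lem:ode}(i) at $\eta_0$ instead. This gives $\Sigma\lesssim1/\delta$ on $I$. If $\delta<C_1\omega_0$, the same bound follows from the previous one.

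Thus $\delta\Sigma\le C_2$ on $I$, with $C_2$ independent of $\Lambda$. We choose $\Lambda>C_2$. Since $\Sigma(\infty)=\infty$, it follows that $\eta_*<\infty$, that $I=[\eta_0,\eta_*)$, and that $\delta\Sigma(T)\le C_2$. Conversely, $\zeta$ is unbounded for one of the families. Lemma \ref{lem:ode}(ii) and \eqref{early} then give $\delta\Sigma(T)\gtrsim1$.

\textbf{Parts (ii) and (iii).} Now $\delta\simeq\epsilon$, so \eqref{small} and \eqref{summary2} hold on all of $[\eta_0,\eta_*)$. Let $o(1)$ denote quantities that vanish when first $\epsilon\to0$ and then $\eta_1\to\infty$.

On $[\eta_0,\eta_1]$ we have $\epsilon^{-1}R_\pm^\epsilon\to r_\pm$ in $C^1$. Indeed, these functions solve a diagonal system that depends smoothly on $\epsilon$ and reduces to \eqref{lin} at $\epsilon=0$. By \eqref{zq},
\[
\min_x\zeta_\pm(\eta_1)=-\epsilon\big(m_\pm+o(1)\big).
\]
On $[\eta_1,\eta_*)$, uniformly over all characteristics, \eqref{small}, \eqref{summary2} and Lemma \ref{lem:coef} give
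\[
\int|A_1|=o(1),\qquad \int|A_0|=\epsilon\,o(1),\qquad \epsilon\int A_2=\tau_\epsilon+o(1),\qquad\text{where }\tau_\epsilon=\tfrac{1-K}{2}\,\epsilon\,\Sigma(T_\epsilon).
\]
Lemma \ref{lem:ode}(i) implies $\limsup\tau_\epsilon\le1/m$. Suppose that $q_+$ is unbounded along a sequence $\epsilon\to0$. Then Lemma \ref{lem:ode}(ii) implies $m_+\liminf\tau_\epsilon\ge1$ along that sequence, and likewise for $q_-$. At least one of $q_\pm$ is unbounded, so $\tau_\epsilon\to1/m$. It also follows that a family with $m_\pm<m$ stays bounded for small $\epsilon$. The remaining claims are in Lemma \ref{lem:linear}.\qed

\section{Proof of Theorem \ref{thm:3d}}\label{sec:p3}

By reflection we may assume that $q_-$ stays bounded for the solution $\ul U$.

\subsection{The plane-symmetric solution at the blowup time}

\begin{lem}\label{lem:smooth}
Consider a plane-symmetric solution with $\eta_*<\infty$ and $q_-$ bounded. Then $\Phi(\eta,s)$ and $U(\eta,\Phi(\eta,s))$ extend smoothly to $\eta=\eta_*$. The function $J(\eta_*,\cdot)$ has a zero, and $\partial_\eta J<0$ at each of its zeros.
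\end{lem}

\begin{proof}
Since $U$ is bounded, $\lambda_+-\lambda_-\simeq1$, and the linear system \eqref{muQ} has bounded coefficients. Hence $J_\pm$ and $J_\pm q_\pm$ are bounded.

Lift $x$ to $\mathbb R$, and let $s_\pm$ be the initial points of the two characteristics through $(\eta,x)$. Then $(s_+,s_-)$ are coordinates, with
\[
\partial_{s_-}=\frac{J_-}{\lambda_+-\lambda_-}D_+,\qquad \partial_{s_+}=-\frac{J_+}{\lambda_+-\lambda_-}D_- .
\]
It follows that $Y=(\eta,R_+,R_-)$ has bounded first derivatives in these coordinates. Moreover,
\[
\partial_{s_\mp}x=\lambda_\pm\partial_{s_\mp}\eta,\qquad \partial_{s_\mp}R_\pm=\mp\kappa\cH(\lambda_\pm\mp c)\,\partial_{s_\mp}\eta .
\]
Cross-differentiating the first pair of equations gives
\[
(\lambda_+-\lambda_-)\,\partial_{s_+}\partial_{s_-}\eta=\partial_{s_-}\lambda_-\,\partial_{s_+}\eta-\partial_{s_+}\lambda_+\,\partial_{s_-}\eta .
\]
Differentiating the second pair as well, we obtain a semilinear system
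\[
\partial_{s_+}\partial_{s_-}Y=\mathcal N(Y,\partial_{s_+}Y,\partial_{s_-}Y)
\]
with $\mathcal N$ smooth.

Suppose that the derivatives of $Y$ up to order $j\ge1$ are bounded. The system then bounds the mixed derivatives of order $j+1$. It also gives, for $\partial_{s_\pm}^{j+1}Y$, a linear ODE in $s_\mp$ with bounded coefficients and source. The interval of integration has length at most $2(\eta_*-\eta_0)$, and the initial values on $s_+=s_-$ are bounded. By induction, all derivatives of $Y$ and $x$ are bounded.

Since $q_-$ is bounded, so is $Q_-/\mu_-$. Then \eqref{muQ} gives $J_-\gtrsim1$, that is, $\partial_{s_-}\eta\gtrsim1$. We may therefore pass to the coordinates $(\eta,s)=(\eta,s_+)$, and all derivatives remain bounded. This proves the first claim.

As $q_+$ is unbounded and $Jq_+$ is bounded, $J(\eta_*,\cdot)$ has a zero. At such a zero $Q\ne0$, because $(\mu,Q)$ is a non-trivial solution of \eqref{muQ}. Hence $J'=\gamma Q\ne0$ there. The sign is negative since $J>0$ at earlier times.
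\end{proof}

\subsection{Characteristic coordinates without symmetry}

From now on $y=(x^2,x^3)$, and the index $\nu$ is summed over $\{0,2,3\}$. Subscripts on $U$, $\Phi$ and $\lambda$ denote derivatives. For $\xi=(\xi_2,\xi_3)$, let $\lambda(U,\xi)$ be the largest eigenvalue of $\sA^1-\xi_2\sA^2-\xi_3\sA^3$ relative to $\sA^0$. It is simple, so it is smooth and has a smooth eigenvector $\se(U,\xi)$ of Euclidean length one.

Given a solution $U$, we define $\Phi(\eta,s,y)$ by the eikonal equation
\begin{equation}\label{eik}
\Phi_\eta=\lambda\big(U(\eta,\Phi,y),\Phi_y\big),\qquad \Phi(\eta_0,s,y)=s .
\end{equation}
In plane symmetry this is the previous $\Phi$. By the method of characteristics, $\Phi$ remains smooth as long as $U$ does and $\Phi_y,\Phi_{yy}$ stay bounded. On compact time intervals it depends continuously in $C^j$ on $U\in C^{j+2}$.

While $J=\Phi_s>0$, we use $(\eta,s,y)$ as coordinates, with $x^1=\Phi$ and $(s,y)\in\T^3$. We regard $U$ as a function of these coordinates. The Cartesian derivatives of $U$ are $U_s/J$ and $U_\nu-\Phi_\nu U_s/J$. So \eqref{sys3} becomes
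\begin{equation}\label{geo}
\cP U=JF,\qquad \cP=J\sA^\nu\partial_\nu+\sB\partial_s,\qquad \sB=\sA^1-\Phi_\nu\sA^\nu .
\end{equation}
By \eqref{eik}, $\sB$ is negative semidefinite, and its kernel is spanned by $\se=\se(U,\Phi_y)$. We write $X^\perp=X-\langle X,\se\rangle\se$.

Let $W=(U,\Phi-s)$ and $Z=(\partial_\eta,\partial_s,\partial_2,\partial_3)$, and write $W^I=Z^IW$ for a multi-index $I$. Note that $Z$ includes the time derivative. Objects belonging to $\ul U$ are underlined, and $\ul\eta$ is its blowup time.

By Lemma \ref{lem:smooth}, the numbers $M_j=\max_{|I|\le j}\sup|\ul W^I|$ are finite. By the same lemma and compactness, there is $\varkappa>0$ such that
\begin{equation}\label{nondeg}
\max\big(\ul J,-\partial_\eta\ul J\big)\ge2\varkappa\qquad\text{at }\eta=\ul\eta .
\end{equation}
Since $\int\ul J\,ds=1$, there is an open interval $\mathcal I\subset\T$ on which $\ul J(\ul\eta,\cdot)\ge\frac34$. We fix $\chi\in C^\infty(\T)$ with $\chi_s=1$ outside $\mathcal I$.

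\subsection{The bootstrap assumptions}

Let $k\ge3$ be an integer and $d\in(0,1)$ be small; both will be chosen later. Put $N=2k-1$ and $\eta_1=\ul\eta-d$. If the data are close enough to those of $\ul U$ in $H^{N+5}$, then $U$ and $\Phi$ are smooth with $J>0$ on $[\eta_0,\eta_1]$, and
\begin{equation}\label{init}
|W^I-\ul W^I|\le d\qquad\text{at }\eta=\eta_1,\text{ for }|I|\le N .
\end{equation}
Let $\eta_2\in(\eta_1,\eta_1+\sqrt d\,]$ be maximal such that, on $[\eta_1,\eta_2)$, $U$ and $\Phi$ are smooth, $J>0$, and
\begin{equation}\label{boot}
|W^I|\le M_{|I|}+1\qquad\text{for }|I|\le k .
\end{equation}

It is essential to distinguish two kinds of constants. The constants $C$, and those in $O(\cdot)$, depend only on $K$, $a$, $\ul\eta$, $M_3$, $\varkappa$ and $\chi$. They are \emph{independent of $N$}. The constants $C_N$, and those in $O_N(\cdot)$, may also depend on $N$ and $M_N$. Neither kind depends on $d$ or on the data.

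By \eqref{init} and \eqref{boot}, on $[\eta_1,\eta_2)$ the functions $J$ and $\partial_\eta J$ differ by $O(\sqrt d)$ from $\ul J(\ul\eta,s)$ and $\partial_\eta\ul J(\ul\eta,s)$. For small $d$ we thus have $J\ge\frac12$ for $s\in\mathcal I$. Also, by \eqref{nondeg}, for each $(s,y)$
\begin{equation}\label{alt}
\text{either}\quad J\ge\varkappa\ \text{ on }[\eta_1,\eta_2)\quad\text{or}\quad\partial_\eta J\le-\varkappa\ \text{ on }[\eta_1,\eta_2).
\end{equation}
Since $J>0$ and $\eta_2-\eta_1\le1$, both alternatives give
\begin{equation}\label{Jlow}
J\ge\varkappa(\eta_2-\eta).
\end{equation}
At a zero of $\ul J(\ul\eta,\cdot)$ we have $J(\eta_1)=O(d)$. Hence \eqref{Jlow} implies, for small $d$,
\begin{equation}\label{short}
\eta_2-\eta_1\le Cd<\sqrt d .
\end{equation}

\subsection{The top-order estimate}

\begin{prop}\label{prop:top}
There is an integer $P\ge1$, independent of $N$, of $d$ and of the data, such that
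\[
\|Z^NW(\eta)\|_{L^2(ds\,dy)}\le C_N(\eta_2-\eta)^{-P}\qquad\text{on }[\eta_1,\eta_2).
\]
\end{prop}

\begin{proof}
For $|I|=N$ we introduce the good unknowns
\[
\psi^I=\Phi^I/J,\qquad X^I=U^I-\psi^IU_s .
\]
We also set
\[
\cT^2=\sum_{|I|=N}\big(|X^I|^2+|\psi^I|^2\big),\qquad \cT_\perp^2=\sum_{|I|=N}|(X^I)^\perp|^2,\qquad \cL=1+\sum_{|I|\le N-1}|W^I| .
\]
Then $|U^I|\le C\cT$ and $|\Phi^I|\le J\cT$ for $|I|=N$.

\textbf{Step 1: the commuted equations.} Let $\mathcal G$ be a smooth function of $(\eta,W,ZW)$. For $|I|=N$, the chain rule gives
\begin{equation}\label{chain}
Z^I\mathcal G=\mathcal G_{ZW}\,ZW^I+\mathcal G_W\,W^I+\sum_jI_j\,Z_j(\mathcal G_{ZW})\,ZW^{I-j}+O_N(\cL).
\end{equation}
Here $I-j$ is $I$ with its $j$-th entry lowered by one. Indeed, each remaining term is a product of derivatives of $W$ of order at most $N-1$. Since $N<2k$, at most one factor has order greater than $k$. The other factors are bounded by \eqref{boot}.

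We apply \eqref{chain} to $\mathcal G=J\sA^\nu U_\nu+\sB U_s-JF=0$. The terms of order $N+1$ are
\[
\cP U^I+(\sA^\nu U_\nu-F)\,\partial_s\Phi^I-\sA^\nu U_s\,\partial_\nu\Phi^I .
\]
By \eqref{geo},
\begin{equation}\label{key}
\sA^\nu U_\nu-F=-\sB U_s/J .
\end{equation}
So these terms equal
\[
\cP U^I-\cP(\Phi^IU_s/J)+\Phi^I\,\cP(U_s/J)=\cP X^I+\Phi^I\,\cP(U_s/J).
\]
In Cartesian coordinates, $U_s/J=\partial_1U$ and $\cP=J\sA^\mu\partial_\mu$. Differentiating \eqref{sys3} in $x^1$ therefore gives
\[
\cP(U_s/J)=J\big(F_U\partial_1U-(\partial_1\sA^\mu)\partial_\mu U\big)=O(J^{-1}).
\]
Thus $\Phi^I\,\cP(U_s/J)=O(|\psi^I|)$.

The second term in \eqref{chain} is $O(|U^I|)$, because $\mathcal G$ does not contain undifferentiated $\Phi$. In the third term, the contributions of $Z\Phi^{I-j}$ and of $J(Z_j\sA^\nu)\partial_\nu U^{I-j}$ are $O_N(J\cT)$. We conclude that
\begin{equation}\label{PX}
\cP X^I=O\big(|X^I|+|\psi^I|\big)-\sum_jI_j\Big[(Z_j\sB)\,\partial_sU^{I-j}+(Z_jJ)\,\sA^\nu\partial_\nu U^{I-j}\Big]+O_N(J\cT+\cL).
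\end{equation}

Next let $L=\partial_\eta-\lambda_\xi\cdot\partial_y$. Differentiating \eqref{eik} gives $LJ=\lambda_UU_s$. By \eqref{chain}, it also gives $L\Phi^I=\lambda_UU^I+O_N(J\cT+\cL)$. Hence
\begin{equation}\label{Lpsi}
JL\psi^I=L\Phi^I-\psi^ILJ=\lambda_UX^I+O_N(J\cT+\cL).
\end{equation}

\textbf{Step 2: the terms with large coefficients.} The sum in \eqref{PX} has coefficients of size $N$ and no factor of $J$. We show that it produces no interaction between two components along $\se$.

By \eqref{key}, $\sB U_s=O(J)$, so $U_s^\perp=O(J)$. Thus $|(U^{I'})^\perp|\le\cT_\perp+CJ\cT$ whenever $|I'|=N$. Differentiating $\sB\se=0$ and using the symmetry of $\sB$, we get $\langle\se,(Z_j\sB)\se\rangle=0$. It follows that
\[
\big|\langle X^I,(Z_j\sB)\,\partial_sU^{I-j}\rangle\big|\le C\cT(\cT_\perp+J\cT).
\]

Also by \eqref{key}, $\langle\se,\sA^\nu U_\nu-F\rangle=0$. Apply $Z^{I-j}$ to this identity. The only terms of order $N$ are $\langle\se,\sA^\nu\partial_\nu U^{I-j}\rangle$ and a bounded multiple of $\partial_y\Phi^{I-j}$, which comes from $\se$. Hence $\langle\se,\sA^\nu\partial_\nu U^{I-j}\rangle=O_N(J\cT+\cL)$. Splitting $X^I$ along $\se$ and its orthogonal complement, we find
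\[
\big|\langle X^I,\sA^\nu\partial_\nu U^{I-j}\rangle\big|\le C_N\cT(\cT_\perp+J\cT+\cL).
\]
Together with \eqref{PX} and \eqref{Lpsi}, these two estimates give
\begin{equation}\label{rhs}
\sum_{|I|=N}\Big(\langle X^I,\cP X^I\rangle+\psi^IJL\psi^I\Big)\le C\cT^2+C_N\cT(\cT_\perp+J\cT+\cL).
\end{equation}
The first constant is independent of $N$, because the terms it comes from couple $X^I$ and $\psi^I$ only for the same $I$.

\textbf{Step 3: the energy.} For $\Lambda>0$ define
\[
\cE=\sum_{|I|=N}\int_{\T^3}e^{\Lambda\chi(s)}J\Big(\langle\sA^0X^I,X^I\rangle+|\psi^I|^2\Big)ds\,dy .
\]
The divergences $\partial_\nu(J\sA^\nu)+\partial_s\sB$ and $\partial_\eta J-\partial_y\cdot(J\lambda_\xi)$ are $O(1)$. Integration by parts and \eqref{rhs} therefore give
\[
\cE'\le\int_{\T^3}e^{\Lambda\chi}\Big(\Lambda\chi_s\sum_{|I|=N}\langle\sB X^I,X^I\rangle+C\cT^2+C_N\cT(\cT_\perp+J\cT+\cL)\Big).
\]
We have $\langle\sB X,X\rangle\le-C^{-1}|X^\perp|^2$. Moreover, $\chi_s=1$ outside $\mathcal I$, and $J\ge\frac12$ on $\mathcal I$. So the first term in the integrand is everywhere at most
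\[
-C^{-1}\Lambda\cT_\perp^2+C\Lambda J\cT^2 .
\]
Young's inequality gives $C_N\cT(\cT_\perp+\cL)\le\cT^2+C_N^2(\cT_\perp^2+\cL^2)$. We now fix $\Lambda$, depending on $N$, so large that the term $C_N^2\cT_\perp^2$ is absorbed. By \eqref{Jlow},
\begin{equation}\label{TE}
\int_{\T^3}e^{\Lambda\chi}\cT^2\le\frac{C\,\cE}{\eta_2-\eta},
\end{equation}
and this $C$ does not depend on $\Lambda$. Hence there is an integer $P\ge1$, independent of $N$, such that
\begin{equation}\label{Eineq}
\cE'\le\Big(\frac{P}{\eta_2-\eta}+C_N\Big)\cE+C_N\|\cL\|_{L^2}^2 .
\end{equation}

\textbf{Step 4: integration.} We integrate the lower-order derivatives of $W$ in time from $\eta_1$. By \eqref{init} and \eqref{TE},
\[
\|\cL(\eta)\|_{L^2}^2\le C_N+C_N\int_{\eta_1}^\eta\frac{\cE(\eta')}{\eta_2-\eta'}\,d\eta' .
\]
By Fubini's theorem, $\int_{\eta_1}^\eta\|\cL\|_{L^2}^2\le C_N+C_N\int_{\eta_1}^\eta\cE$. Furthermore, \eqref{init} and \eqref{Jlow} give $\cE(\eta_1)\le C_N/(\eta_2-\eta_1)$. Applying Gr\"onwall's inequality to the integrated form of \eqref{Eineq}, we obtain
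\[
\cE(\eta)\le\frac{C_N}{\eta_2-\eta_1}\Big(\frac{\eta_2-\eta_1}{\eta_2-\eta}\Big)^{P}\le C_N(\eta_2-\eta)^{-P}.
\]
By \eqref{TE}, $\|Z^NW\|_{L^2}^2\le C_N(\eta_2-\eta)^{-P-1}$. This proves the proposition, since $P+1\le2P$.
\end{proof}

\subsection{Closing the argument}

We now fix $k=P+5$, so that $N=2P+9$, and take $n=N+5$. Since $Z$ includes $\partial_\eta$, we can integrate the bound of Proposition \ref{prop:top} in time. After $P+1$ integrations, using \eqref{init}, we find
\[
\|W^I(\eta)\|_{L^2}\le C_N\qquad\text{for }|I|\le N-P-1=k+3 .
\]
The embedding $H^2(\T^3)\subset L^\infty$ gives $|W^I|\le C_N$ for $|I|\le k+1$. One more integration in time yields, for $|I|\le k$ and small $d$,
\[
|W^I|\le M_{|I|}+d+C_N\sqrt d\le M_{|I|}+\tfrac12 .
\]
This improves \eqref{boot}. It also shows that $W$ extends to $\eta=\eta_2$ as a $C^k$ function.

Suppose that $J(\eta_2,\cdot)>0$ everywhere. Then the Cartesian derivatives of $U$ are bounded, so $U$ and then $\Phi$ extend smoothly beyond $\eta_2$. In view of \eqref{short}, this contradicts the maximality of $\eta_2$. Hence $J(\eta_2,s_0,y_0)=0$ for some $(s_0,y_0)$.

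This point is a minimum of $J(\eta_2,\cdot)$, so $\partial_yJ=0$ there. By \eqref{alt}, $\lambda_UU_s=LJ\le-\varkappa$ at this point, and thus $U_s\neq0$. Since $J(\eta,s_0,y_0)\le C(\eta_2-\eta)$, we get
\[
|\partial_1U|=|U_s|/J\gtrsim(\eta_2-\eta)^{-1}\qquad\text{at }(\eta,s_0,y_0),\text{ as }\eta\nearrow\eta_2 .
\]
Conversely, \eqref{Jlow} bounds all Cartesian first derivatives of $U$ by $C(\eta_2-\eta)^{-1}$, and $U$ itself is bounded by \eqref{boot}. So the solution forms a shock at $\eta_2$, at the stated rate. Finally, $|\eta_2-\ul\eta|\le Cd$, and $d$ can be taken arbitrarily small without changing $n$.\qed

\begin{proof}[Proof of the Corollary]
By Lemma \ref{lem:linear}, there is a profile $\mathring r_\pm=l\pm\vartheta$ with $m_+\ne m_-$ and $\int\vartheta\,dx=0$. Take $\mathring\ell=\epsilon l$ and $\mathring\theta=\epsilon\vartheta+\theta_\epsilon$, where the constant $\theta_\epsilon=O(\epsilon^2)$ is chosen so that $\Pi=0$. These data tend to zero in $C^\infty$. By Theorem \ref{thm:life}, for small $\epsilon$ their solutions satisfy the hypotheses of Theorem \ref{thm:3d}.
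\end{proof}

\appendix
\section{ODE theory}

The following is a variant of the lemmas in \cite[Section 1.3]{Hormander} and in the appendix of \cite{OO}.

\begin{lem}\label{lem:ode}
Let $\zeta$ solve \eqref{ric} on $[\eta_1,\eta_2)$, where $\eta_2\le\infty$. Assume that the coefficients are continuous, that $A_2>0$, and that $\int|A_1|\le k_1$ and $e^{k_1}\int|A_0|\le k_0$. Let $z>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\zeta(\eta_1)\le-z$ and $z>k_0$, then $\int A_2\le e^{k_1}/(z-k_0)$.
\item If $\zeta(\eta_1)\ge-z$ and $\int A_2\le S<e^{-k_1}/(z+k_0)$, then $|\zeta|$ is bounded in terms of $k_0$, $k_1$, $z$, $S$ and $|\zeta(\eta_1)|$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $y=-\zeta\exp(-\int_{\eta_1}^\eta A_1)$ solves $y'=\hat A_2y^2+\hat A_0$, where $e^{-k_1}A_2\le\hat A_2\le e^{k_1}A_2$ and $\int|\hat A_0|\le k_0$. Put $Y=y-\int_{\eta_1}^\eta\hat A_0$. Then $|Y-y|\le k_0$ and $Y'=\hat A_2y^2\ge0$.

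In case (i) we have $Y\ge z$, so $Y'\ge\hat A_2(Y-k_0)^2$. Integrating gives $\int\hat A_2\le1/(z-k_0)$.

In case (ii), $Y$ is bounded below by $Y(\eta_1)\le z$. Where $Y\ge z$, we have $Y'\le\hat A_2(Y+k_0)^2$. Hence $(Y+k_0)^{-1}\ge(z+k_0)^{-1}-e^{k_1}S>0$ there, which bounds $Y$ from above.
\end{proof}

\end{document}
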